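\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tel}{Tel}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\plocal}{\mathbb{Z}_{(p)}}
\newcommand{\padic}{\widehat{\mathbb{Z}}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Max}{\mathcal{M}}
\newcommand{\ihom}{\sharp}

\begin{document}

\title[H-spaces of finite type]{Strong indecomposability and cancellation for H-spaces of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

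\begin{abstract}
Franeti\v{c} and Pave\v{s}i\'{c} proved that an indecomposable finite $p$-local H-space is strongly indecomposable, and asked whether finite type is enough. We determine exactly when it is: on each homotopy group modulo torsion, the self-maps must induce a semiperfect ring. This condition holds for all retracts of iterated loop spaces of simply-connected finite complexes, so these decompose uniquely at every prime. In general the answer is negative, for H-spaces as well as for coH-spaces. We realize the decompositions of lattices over an arbitrary $\plocal$-order by loop spaces of finite type. It follows that, contrary to a theorem stated by Huang and Wu, not even the number of indecomposable factors is an invariant. Nevertheless, we prove that cancellation holds for all H-spaces and coH-spaces of finite type that are localized at a finite set of primes.
\end{abstract}

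\keywords{H-space, finite type, strongly indecomposable space, semilocal ring, semiperfect ring, cancellation, Krull--Schmidt theorem}
\subjclass[2020]{55P45, 55P60, 16L30}

\maketitle

\section*{Introduction}

This paper is about the extent to which the Krull--Schmidt theorem survives for $p$-local H-spaces that have infinitely many cells and infinitely many homotopy groups. Module theory suggests two possible kinds of behaviour. A module with a semiperfect endomorphism ring is a sum of \emph{strongly indecomposable} modules, that is, of modules with local endomorphism rings, and its decomposition into indecomposables is unique. A module whose endomorphism ring is only semilocal may have several decompositions, but it can still be cancelled from direct sums (see \cite{Evans} and \cite[chapter 4]{Facchini}). We will see that all $p$-local H-spaces of finite type behave in the second way, and we will characterize those that behave in the first.

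Unique decomposition was established by C. Wilkerson \cite{Wilkerson} for $p$-local H-spaces that are finite or have finitely many homotopy groups, and by B. Gray \cite{Gray} for $p$-complete H-spaces of finite type. D. Franeti\v{c} and P. Pave\v{s}i\'{c} \cite{FP} found the algebraic reason behind Wilkerson's theorem. They called an H-space $X$ strongly indecomposable if the loop near-ring $[X,X]$ is local, and showed that under either of Wilkerson's hypotheses every indecomposable space has this property \cite[theorems 3.2 and 3.3]{FP}. For spectra of finite type the corresponding statement is refuted by an example of J.\,F. Adams and N. Kuhn \cite{AK}, in which a self-map acts on the bottom homology with characteristic polynomial $t^2-t+p$. The case of H-spaces and coH-spaces of finite type was left open in \cite[example 3.5]{FP}. Later R. Huang and J. Wu \cite[theorem 1.1]{HW} stated that all such $p$-local spaces decompose uniquely, and deduced that the functors $\Omega\Sigma$ and $\Sigma\Omega$ detect their homotopy types.

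Our main result, theorem \ref{thm:main}, replaces the finiteness hypotheses of \cite{FP} by a condition that is necessary and sufficient, and that can be checked one degree at a time. The indecomposable retracts of a $p$-local H-space $X$ of finite type are all strongly indecomposable if and only if the image of $[X,X]$ in $\End(\pi_n(X)/\mathrm{torsion})$ is semiperfect for every $n$. For an indecomposable space this says that eigenvalues of the Adams--Kuhn kind are the only obstruction (theorem \ref{thm:eigen}). The condition holds for the spaces treated in \cite{FP}, for the iterated loop spaces of all simply-connected finite complexes, and whenever all homotopy groups have rank at most one (theorem \ref{thm:classes}).

A single homotopy group of rank two is enough to violate the condition, and this settles the question of Franeti\v{c} and Pave\v{s}i\'{c} (example \ref{ex:AK}). Moreover, a product of two indecomposable $p$-local loop spaces of finite type can at the same time be a product of any larger finite number of indecomposable factors (theorem \ref{thm:nonunique}). Thus the uniqueness assertions of \cite[theorem 1.1]{HW} are false. We locate the gap in remark \ref{rem:gap}. Two principal consequences of those assertions, cancellation and the rigidity of $\Omega\Sigma$ and $\Sigma\Omega$, are nevertheless true. We prove them without unique decomposition, and for any finite set of primes in place of a single one (theorems \ref{thm:cancel} and \ref{thm:dual}).

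The algebra is collected in \S\ref{sect:algebra}, where idempotents in an inverse limit of semilocal rings are classified by their ranks. In \S\ref{sect:cancel} we show that the self-maps of an H-space of finite type induce a ring of this kind on the homotopy groups, and derive the cancellation theorems. The main theorem and its applications occupy \S\ref{sect:main}, and the counterexamples are constructed in \S\ref{sect:examples}.

Spaces are pointed, connected and of CW homotopy type, and coH-spaces are simply-connected. We use the same symbol for a map and for its pointed homotopy class, and retracts are understood up to homotopy. Indecomposable spaces are non-contractible by convention. Results of \cite{FP} and \cite{HW} are numbered as in the arXiv versions.

\section{Limits of semilocal rings}
\label{sect:algebra}

Ideals are two-sided, and $J(B)$ denotes the Jacobson radical of a ring $B$. Recall that $B$ is \emph{semilocal} if $B/J(B)$ is semisimple. If $R$ is a commutative semilocal ring and $B$ is an $R$-algebra that is finitely generated as a module, then $B$ is semilocal and $J(B)^k\subseteq J(R)B\subseteq J(B)$ for some $k$ \cite[proposition 20.6]{Lam}. A non-zero idempotent $e\in B$ is \emph{primitive} if it is not a sum of two non-zero orthogonal idempotents, and \emph{local} if the ring $eBe$ is local.

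\subsection{Ranks of idempotents}
Finitely generated projective modules over a semilocal ring are classified by finitely many integers, and this is the usual source of cancellation theorems for modules \cite[chapter 4]{Facchini}. We need the same classification for the following larger class of rings.

\begin{definition}
A ring $A$ with a chain of ideals $I_1\supseteq I_2\supseteq\cdots$ is \emph{pro-semilocal} if all $A/I_n$ are semilocal and $A\to\varprojlim A/I_n$ is an isomorphism. A family of orthogonal idempotents in $A$ is \emph{complete} if, for every $n$, almost all its members lie in $I_n$ and the others add up to $1$ modulo $I_n$.
\end{definition}

Let $A$ be pro-semilocal. Write $\Max_n$ for the finite set of maximal ideals containing $I_n$, and put $\Max=\bigcup_n\Max_n$. The rings $A/\m$ with $\m\in\Max$ are simple artinian. The \emph{rank} of an idempotent $e\in A$ is the family $r(e)=(r_\m(e))_{\m\in\Max}$, where $r_\m(e)$ is the length of the right module $e(A/\m)$. Ranks are additive on orthogonal idempotents, and we compare them coordinatewise. We denote by $\delta_\m$ the family that is $1$ at $\m$ and $0$ elsewhere.

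Let $J_n$ be the intersection of the ideals in $\Max_n$, so that $J_n/I_n=J(A/I_n)$. A radical contains no non-zero idempotents, hence an idempotent whose rank vanishes on $\Max_n$ belongs to $I_n$. In particular $r(e)=0$ implies $e=0$. Since a surjection of semilocal rings maps the radical onto the radical, we also have
\begin{equation}\label{eq:rad}
J_n=J_{n+1}+I_n.
\end{equation}

\begin{lemma}\label{lem:rank}
Let $A$ be pro-semilocal and let $e,e'\in A$ be idempotents.
\begin{enumerate}[(i)]
\item The homomorphism $A\to\bar A:=\prod_{\m\in\Max}A/\m$ is onto, with kernel $J(A)$.
\item We have $r(e)\le r(e')$ if and only if there are $a\in e'Ae$ and $b\in eAe'$ with $ba=e$. If $r(e)=r(e')$, then such elements also satisfy $ab=e'$.
\item The idempotent $e$ is local if and only if $r(e)=\delta_\m$ for some $\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $s\in\bar A$, we construct elements $a_n\in A$ such that $a_n$ agrees with $s$ on $\Max_n$ and $a_{n+1}\equiv a_n$ modulo $I_n$. The Chinese remainder theorem provides $a_1$. Once $a_n$ is chosen, it also provides an element $b$ that agrees with $s$ on $\Max_{n+1}$. Then $b-a_n\in J_n$, so by \eqref{eq:rad} we may write $b-a_n=x+y$ with $x\in J_{n+1}$ and $y\in I_n$. Put $a_{n+1}=a_n+y$. The limit of the $a_n$ maps to $s$.

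If $x$ lies in the kernel $\bigcap_nJ_n$, then $1+x$ is invertible in each $A/I_n$, hence in $A$. So the kernel is contained in $J(A)$, and equality holds because $J(\bar A)=0$.

(ii) The `if' part is clear. If $r(e)\le r(e')$, then elements as required exist in every $A/\m$, hence in $\bar A$. Lift them to $a\in e'Ae$ and $b\in eAe'$. The product $ba\in e+eJ(A)e$ is a unit of $eAe$, and multiplying $b$ by its inverse we achieve $ba=e$. Now $e'-ab$ is an idempotent of rank $r(e')-r(e)$, which gives the last claim.

(iii) By (i), the quotient of $eAe$ by its radical $eJ(A)e$ is $\prod_\m e(A/\m)e$. This is a division ring exactly when $r(e)$ is one of the $\delta_\m$.
\end{proof}

\begin{lemma}\label{lem:exist}
Every pro-semilocal ring has a complete family of primitive idempotents.
\end{lemma}

\begin{proof}
We may assume $A\neq0$. List the members of $\Max$ as $\m_1,\m_2,\ldots$, with repetitions if $\Max$ is finite. We first show that if $r_\m(e)>0$, then $eAe$ contains a primitive idempotent $f$ with $r_\m(f)>0$.

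Put $f_0=e$. Among the idempotents of $f_{k-1}Af_{k-1}$ with positive rank at $\m$, choose $f_k$ so that $r_{\m_k}(f_k)$ is least. The idempotents $f_{k-1}-f_k$ are orthogonal, so only finitely many of them have non-zero rank on a given $\Max_n$, and the others lie in $I_n$. Hence the $f_k$ converge to an idempotent $f$. It lies in every $f_kAf_k$ and satisfies $r_\m(f)>0$. Suppose that $f=f'+f''$ is an orthogonal sum, with $r_\m(f')>0$, say. The choice of $f_k$ gives
\[
r_{\m_k}(f')\ge r_{\m_k}(f_k)\ge r_{\m_k}(f)
\]
for all $k$. Therefore $f''=0$, and $f$ is primitive.

Now suppose that $e_1,\ldots,e_k$ have been chosen. If $e=1-e_1-\cdots-e_k$ is zero we stop. Otherwise we obtain $e_{k+1}$ by applying the above to $e$ and to the first $\m_j$ at which $e$ has positive rank. Each $r_{\m_j}(1)$ is exhausted after finitely many steps, so for every $n$ the remainder eventually lies in $I_n$.
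\end{proof}

\subsection{Lifting idempotents}
A semilocal ring is \emph{semiperfect} if idempotents lift modulo its radical, or equivalently, if $1$ is a finite sum of orthogonal local idempotents \cite[theorem 23.6]{Lam}. Finite rings (including the zero ring) and matrix rings over local rings are semiperfect. The property passes to quotients, and from $B/N$ to $B$ when the ideal $N$ is nilpotent. We will also use the fact that in a semiperfect ring idempotents lift modulo \emph{every} ideal \cite[corollary 1.3 and proposition 1.5]{Nicholson}.

\begin{proposition}\label{prop:semiperfect}
For a pro-semilocal ring $A$ the following are equivalent:
\begin{enumerate}[(i)]
\item all the rings $A/I_n$ are semiperfect;
\item every primitive idempotent of $A$ is local;
\item $A$ has a complete family of local idempotents.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i), and repeat the construction in lemma \ref{lem:rank}(i) for an idempotent $s\in\bar A$. We can choose $a_1$ idempotent modulo $I_1$. If $a_n$ is idempotent modulo $I_n$, then $a_{n+1}$ is idempotent modulo $I_n\cap J_{n+1}$. As $A/I_{n+1}$ is semiperfect, we may change $a_{n+1}$ by an element of $I_n\cap J_{n+1}$ so that it becomes idempotent modulo $I_{n+1}$. Such a change preserves the other two requirements on $a_{n+1}$. Thus $s$ lifts to an idempotent of $A$, and in particular every $\delta_\m$ is the rank of an idempotent.

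If $e$ is primitive, then $r(e)\ge\delta_\m$ for some $\m$. By lemma \ref{lem:rank}(ii), $eAe$ contains an idempotent of rank $\delta_\m$. This idempotent must be $e$, so $e$ is local, and (ii) is proved.

Lemma \ref{lem:exist} shows that (ii) implies (iii). Finally, (iii) implies (i) because the image of a local idempotent in $A/I_n$ is local or zero.
\end{proof}

We conclude with three tests for semiperfectness. The second of them is due to Pave\v{s}i\'{c} and underlies the proof of \cite[theorem 3.2]{FP}.

\begin{definition}
An algebraic number that is integral over $\plocal$ is \emph{mixed} if the mod $p$ reduction of its minimal polynomial is divisible by $t$ but is not a power of $t$.
\end{definition}

The roots of $t^2-t+p$ are mixed, while elements of $\plocal$ are not.

\begin{lemma}\label{lem:tests}
Let $B$ be a $\plocal$-algebra that is finitely generated as a module. Each of the following conditions implies that $B$ is semiperfect.
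\begin{enumerate}[(i)]
\item There are ideals $\mathfrak a_1,\ldots,\mathfrak a_k$ whose intersection is finite, and for which all $B/\mathfrak a_i$ are semiperfect.
\item $B$ is a subalgebra of finite index in $M_d(\plocal)$.
\item $B$ is a subalgebra of $M_d(\plocal)$, and no element of $B$ has a mixed eigenvalue.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in B$ represent an idempotent $\bar x\in B/J(B)$. We have to lift $\bar x$.

(i) For large $N$ the ideal $p^NB$ is torsion-free, and $B/p^NB$ is finite. By adding this ideal to the list we may assume that $\bigcap_i\mathfrak a_i=0$. Starting from $x_0=x$, we define elements $x_i$, and write $\mathfrak d_i$ for the ideal generated by $x_i-x_i^2$. Since idempotents in $B/\mathfrak a_i$ lift modulo every ideal, there is an $x_i\in x_{i-1}+\mathfrak d_{i-1}$ that is idempotent modulo $\mathfrak a_i$. Then $\mathfrak d_i\subseteq\mathfrak d_{i-1}\cap\mathfrak a_i$. Hence $\mathfrak d_k=0$, and $x_k$ is an idempotent congruent to $x$ modulo $\mathfrak d_0\subseteq J(B)$.

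(ii) Put $E=M_d(\plocal)$ and choose $N$ with $p^NE\subseteq pB\subseteq J(B)$. Lift $\bar x$ first to the finite ring $B/p^NE$, and from there to the semiperfect ring $E$. The resulting idempotent lies in $B+p^NE=B$.

(iii) Let $\chi$ be the characteristic polynomial of $x$. By sorting irreducible factors we can write $t\chi=gh$, where $g,h\in\plocal[t]$ are monic, $g\equiv t^k$ modulo $p$ for some $k\ge1$, and $h(0)$ is a unit. These polynomials are coprime modulo $p$, so by Nakayama's lemma $ug+vh=1$ for some $u,v\in\plocal[t]$. The element $e=u(x)g(x)$ satisfies $(1-e)g(x)=0$, and is therefore idempotent. In the $\FF_p$-algebra $B/J(B)$ we have $g(\bar x)=\bar x$. It follows that $\bar e=\bar e\bar x=\bar x$.
\end{proof}

\section{Decompositions and cancellation of H-spaces}
\label{sect:cancel}

In this section $R$ is the localization of $\ZZ$ at a finite non-empty set of primes. An H-space or coH-space is \emph{$R$-local of finite type} if each of its homotopy groups, or equivalently each of its reduced homology groups, is a finitely generated $R$-module.

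Let $X$ be such an H-space. We recall some facts from \cite[\S\S1--2]{FP}. The H-structure makes $[X,X]$ an algebraic loop, which we write additively. The function that sends $f$ to the induced endomorphism $f_\ihom$ of $\pi_*(X)$ preserves sums and composites, and its image is a ring
\[
A(X)\subseteq\prod_{k\ge1}\End(\pi_k(X)).
\]
By \cite[proposition 2.6]{FP}, $X$ is indecomposable if and only if $1\in A(X)$ is primitive, and strongly indecomposable if and only if $A(X)$ is local. If a positive integer $k$ is invertible in $R$, then a $k$-fold sum of identity maps is a homotopy equivalence, so $A(X)$ is an $R$-algebra.

Let $N_n\subseteq A(X)$ be the ideal of elements that vanish on $\pi_k(X)$ for all $k\le n$, and put $A_n(X)=A(X)/N_n$. This algebra is finitely generated as an $R$-module, hence semilocal. An infinite sum of maps need not make sense just because it converges on homotopy groups, so we use a slightly finer filtration. Let $q_n\colon X\to X^{(n)}$ be the $n$-th Postnikov section, and set
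\[
I_n=\{f_\ihom : f\in[X,X],\ q_nf=0\}.
\]

\begin{proposition}\label{prop:complete}
The sets $I_n$ are ideals with $(N_n)^n\subseteq I_n\subseteq N_n$, and they make $A(X)$ a pro-semilocal ring.
\end{proposition}

\begin{proof}
Since $q_n$ is an H-map, $[X,X]\to[X,X^{(n)}]$ is a homomorphism of loops. Its kernel is a subloop, and by naturality of $q_n$ it is closed under composition with self-maps on either side. Hence $I_n$ is an ideal. Clearly $I_{n+1}\subseteq I_n\subseteq N_n$.

Suppose that $f_\ihom\in N_n$, and that $q_{k-1}h=0$ for some $1\le k\le n$. Then $h$ factors through the $(k-1)$-connected cover $c\colon X'\to X$. The map $q_kfc$ lifts to $K(\pi_k(X),k)$, and the lift is classified by the homomorphism $\pi_k(fc)=0$. Therefore $q_kfh=0$. By induction on $k$ we get $(N_n)^n\subseteq I_n$. So $A(X)/I_n$ is an extension of $A_n(X)$ by a nilpotent ideal, and is semilocal.

The homomorphism $A(X)\to\varprojlim A(X)/I_n$ is injective because $\bigcap_nN_n=0$. To prove that it is onto, let $a_n\in A(X)$ satisfy $a_{n+1}-a_n\in I_n$. Choose a map $f_1$ that induces $a_1$, and maps $g_n$ that induce $a_{n+1}-a_n$ and satisfy $q_ng_n=0$. Put $f_{n+1}=f_n+g_n$. Then $f_n$ induces $a_n$ and $q_nf_{n+1}=q_nf_n$. As $X$ is the homotopy limit of its Postnikov tower, the function $[X,X]\to\varprojlim[X,X^{(n)}]$ is onto. Hence there is a map $f$ with $q_nf=q_nf_n$ for all $n$. If we write $f=f_n+d_n$, then cancellation in the loop $[X,X^{(n)}]$ gives $q_nd_n=0$. Thus $f_\ihom\equiv a_n$ modulo $I_n$.
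\end{proof}

Observe that $\Max_n$ can now be identified with the set of maximal ideals of $A_n(X)$.

The passage between idempotents and retracts goes as in \cite[\S2]{FP}. Write $A=A(X)$. A retract $Y$ of $X$, with inclusion $i$ and retraction $\rho$, is again an $R$-local H-space of finite type, and it determines the idempotent $e=(i\rho)_\ihom$. Every idempotent $e\in A$ arises in this way. Indeed, if $f_\ihom=e$ and $g_\ihom=1-e$, then the map
\[
X\to\Tel(f)\times\Tel(g)
\]
to the product of mapping telescopes induces the isomorphism of $\pi_*(X)$ with $e\pi_*(X)\oplus(1-e)\pi_*(X)$, and we can take $Y=\Tel(f)$. If $Z$ is another retract, with idempotent $e'$, then $e'Ae$ is the group of homomorphisms $\pi_*(Y)\to\pi_*(Z)$ that are induced by maps. In particular $A(Y)\cong eAe$. So $Y$ is indecomposable exactly when $e$ is primitive, and strongly indecomposable exactly when $e$ is local.

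Decompositions of $X$ as a weak product $\bigoplus_iX_i$ (the union of the finite subproducts) correspond to complete families of idempotents. For if $X\simeq\bigoplus_iX_i$, then almost all $X_i$ are $n$-connected for each $n$, and the associated family is complete because an idempotent in $N_n$ lies in $(N_n)^n\subseteq I_n$. Conversely, for the retracts $X_i$ given by a complete family, both maps in $X\to\prod_iX_i\leftarrow\bigoplus_iX_i$ are weak equivalences.

We define the \emph{rank} of the retract $Y$ by $r(Y)=r(e)$. We also write $Y\sim_nZ$ if there are maps $Y\to Z$ and $Z\to Y$ that induce isomorphisms on $\pi_k$ for all $k\le n$. The maps are required to exist on the whole spaces, not only on their Postnikov sections.

\begin{proposition}\label{prop:ranks}
Let $Y$ and $Z$ be retracts of $X$.
\begin{enumerate}[(i)]
\item $Y$ is a retract of $Z$ if and only if $r(Y)\le r(Z)$, and $Y\simeq Z$ if and only if $r(Y)=r(Z)$.
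\item If $Y\simeq Y_1\times Y_2$, then $r(Y)=r(Y_1)+r(Y_2)$, and similarly for weak products.
\item $Y\sim_nZ$ if and only if $r(Y)$ and $r(Z)$ agree on $\Max_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from lemma \ref{lem:rank}(ii) and the Whitehead theorem. It shows that $r(Y)$ does not depend on the way in which $Y$ is presented as a retract of $X$. In (ii), the idempotents of the factors are orthogonal and add up to that of $Y$ modulo each $N_n$, so the ranks add.

If the ranks agree on $\Max_n$, then lemma \ref{lem:rank}(ii), applied to the semilocal ring $A_n(X)$ with the zero filtration, gives $Y\sim_nZ$. Conversely, let $a\in e'A_n(X)e$ and $b\in eA_n(X)e'$ be induced by maps as in the definition of $\sim_n$. Then $ba$ is an automorphism of the finitely generated $R$-module $\bigoplus_{k\le n}\pi_k(Y)$. Its inverse is integral over $R$, and is therefore a polynomial in $ba$. Hence $ba$ is a unit of $eA_n(X)e$, and $r(Y)\le r(Z)$ on $\Max_n$. The opposite inequality follows by symmetry.
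\end{proof}

\begin{theorem}\label{thm:cancel}
Let $X$, $Y$ and $Z$ be $R$-local H-spaces of finite type. Then $X$ is a weak product of indecomposable spaces, and each of the following conditions implies that $X\simeq Y$:
\begin{enumerate}[(i)]
\item $X\times Z\simeq Y\times Z$;
\item $X^k\simeq Y^k$ for some $k\ge1$;
\item $X\sim_nY$ for all $n$;
\item $\Omega\Sigma X\simeq\Omega\Sigma Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
The decomposition exists by lemma \ref{lem:exist}. In cases (i), (ii) and (iii) we view $X$ and $Y$ as retracts of $X\times Z$, $X^k$ and $X\times Y$ respectively. Proposition \ref{prop:ranks} gives $r(X)=r(Y)$, and hence $X\simeq Y$.

In case (iv) we follow \cite{HW} in using the splitting $\Omega\Sigma X\simeq X\times D(X)$ given by the Hopf construction, where $D(X)=\Omega\Sigma(X\wedge X)$. Taking ranks in $\Omega\Sigma X$ we obtain
\begin{equation}\label{eq:rigid}
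r(X)+r(D(X))=r(Y)+r(D(Y)).
\end{equation}
We prove that $X\sim_nY$ by induction, the case $n=0$ being trivial. Let $f\colon X\to Y$ and $g\colon Y\to X$ be isomorphisms on homotopy in degrees at most $n$. Then they are isomorphisms on homology in the same range. By the K\"unneth theorem, $\Sigma(f\wedge f)$ and $\Sigma(g\wedge g)$ are isomorphisms on homology in degrees at most $n+2$, so in those degrees they are onto on homotopy. A surjective endomorphism of a finitely generated $R$-module is bijective. Applying this to the two composites and looping, we get $D(X)\sim_{n+1}D(Y)$. Now \eqref{eq:rigid} and proposition \ref{prop:ranks}(iii) give $X\sim_{n+1}Y$. We conclude by (iii).
\end{proof}

For a coH-space $X$ we define $A(X)$, $N_n$ and $\sim_n$ by means of integral homology in place of homotopy, as in \cite[remark 2.2]{FP}. The definition of $I_n$ is unchanged.

\begin{theorem}\label{thm:dual}
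For an $R$-local coH-space $X$ of finite type the ring $A(X)$ is pro-semilocal, and $(N_n)^{2n}\subseteq I_n\subseteq N_n$. Proposition \ref{prop:ranks} and theorem \ref{thm:cancel} hold for such spaces, with wedges in place of products and $\Sigma\Omega$ in place of $\Omega\Sigma$.
\end{theorem}

\begin{proof}
The coH-structure makes $[X,X]\to[X,X^{(n)}]$ a homomorphism of loops, and idempotents are realized by the homology equivalences $X\to\Tel(f)\vee\Tel(g)$. The preceding arguments then apply verbatim, except in two places.

The first is the nilpotency of $N_n/I_n$. If $q_{k-1}h=0$ and $k\le n$, then $q_kh$ factors through a class $u\in H^k(X;\pi_k(X))$. Let $f$ and $f'$ be zero on reduced homology in degrees at most $n$. Then $f^*u$ lies in the Ext term of the universal coefficient sequence, which is annihilated by $f'$. Hence $q_khff'=0$, and by induction $(N_n)^{2n}\subseteq I_n$.

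The second is the inductive step in (iv). The evaluation $\Sigma\Omega X\to X$ has a section, so it is the projection in a splitting $\Sigma\Omega X\simeq X\vee C(X)$. With field coefficients, $\widetilde H_{k+1}(C(X))$ is thus the kernel of the homology suspension $\widetilde H_k(\Omega X)\to H_{k+1}(X)$. This kernel consists exactly of the decomposable elements of the Pontryagin algebra. Indeed, this is true for suspensions by the Bott--Samelson theorem, and by naturality it passes to their retracts.

Now let $f\colon X\to Y$ and $g\colon Y\to X$ exhibit $X\sim_nY$, where $n\ge1$; for $n=1$ constant maps will do. They are onto, hence bijective, on homotopy in degrees at most $n$. So $\Omega f$ and $\Omega g$ are bijective on homology in degrees less than $n$, and onto on decomposables in degrees at most $n$. Consider the components $C(X)\to C(Y)$ and $C(Y)\to C(X)$ of $\Sigma\Omega f$ and $\Sigma\Omega g$. In degrees at most $n+1$ they are both onto, hence bijective, on homology with coefficients in any quotient $R/p$ that is a field. By finite generation their mapping cones have no reduced integral homology in this range. So in this range both maps are onto, hence bijective, on integral homology. Thus $C(X)\sim_{n+1}C(Y)$, and the induction proceeds as before.
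\end{proof}

\section{Strongly indecomposable $p$-local spaces}
\label{sect:main}

From now on $R=\plocal$. For a $p$-local H-space $X$ of finite type let
\[
B_n(X)=\operatorname{im}\bigl([X,X]\to\End(\pi_n(X)/\mathrm{torsion})\bigr).
\]
This is an algebra of $d\times d$ matrices over $\plocal$, where $d$ is the rank of $\pi_n(X)$. It records neither the action on torsion nor the relations between different degrees. Our main theorem says that these data are not needed.

\begin{theorem}\label{thm:main}
For a $p$-local H-space $X$ of finite type the following are equivalent:
\begin{enumerate}[(i)]
\item the ring $B_n(X)$ is semiperfect for every $n$;
\item every indecomposable retract of $X$ is strongly indecomposable;
\item $X$ is a weak product of strongly indecomposable spaces.
\end{enumerate}
If these conditions hold, then the decomposition of $X$ as a weak product of indecomposable spaces is unique up to order and homotopy equivalence, and every retract of $X$ is equivalent to the weak product of some of the factors.
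\end{theorem}

\begin{proof}
The rings $B_1(X),\ldots,B_n(X)$ are quotients of $A_n(X)$. An element in the intersection of the kernels takes values in the torsion of $\bigoplus_{k\le n}\pi_k(X)$, so this intersection is finite. If (i) holds, then $A_n(X)$ is semiperfect by lemma \ref{lem:tests}(i), and so is its nilpotent extension $A(X)/I_n$. Conversely, $B_n(X)$ is a quotient of $A(X)/I_n$. Hence (i) is equivalent to the semiperfectness of all $A(X)/I_n$. The equivalence of the three conditions now follows from propositions \ref{prop:complete} and \ref{prop:semiperfect}, by the correspondence between retracts and idempotents.

Assume that the conditions hold. Let $Y$ be a retract of $X$, and let $Y\simeq\bigoplus_iY_i$ be any decomposition into indecomposable spaces. By (ii) and lemma \ref{lem:rank}(iii) each $r(Y_i)$ is one of the $\delta_\m$, and by proposition \ref{prop:ranks} the ideal $\m$ determines the homotopy type of $Y_i$. Since $r(Y)=\sum_ir(Y_i)$, exactly $r_\m(Y)$ of the factors have rank $\delta_\m$. For $Y=X$ this is uniqueness. The last claim follows from $r_\m(Y)\le r_\m(X)$.
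\end{proof}

For an indecomposable space the criterion can be expressed in terms of individual self-maps.

\begin{theorem}\label{thm:eigen}
An indecomposable $p$-local H-space $X$ of finite type is strongly indecomposable if and only if no self-map of $X$ has a mixed eigenvalue on any of the vector spaces $\pi_n(X)\otimes\QQ$.
\end{theorem}

\begin{proof}
If there are no mixed eigenvalues, apply lemma \ref{lem:tests}(iii) and theorem \ref{thm:main}. Conversely, let $A(X)$ be local. Then $B_n(X)$ is local or zero, so each of its elements is either a unit or lies in the radical. For a unit, the characteristic polynomial has invertible constant term. An element of the radical is nilpotent modulo $p$, so its characteristic polynomial reduces to a power of $t$. In neither case is there a mixed root.
\end{proof}

Let us call $X$ \emph{semiperfect} if it satisfies the conditions of theorem \ref{thm:main}. By (ii) this class is closed under retracts, and by (iii) it is closed under weak products of finite type. We write $\Omega_0^k$ for the base-point component of the $k$-fold loop space.

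\begin{theorem}\label{thm:classes}
The following $p$-local H-spaces of finite type are semiperfect:
\begin{enumerate}[(i)]
\item those with $\dim_\QQ\pi_n(X)\otimes\QQ\le1$ for every $n$;
\item those that are finite-dimensional or have finitely many non-zero homotopy groups;
\item the spaces $\Omega_0^kK_{(p)}$, where $K$ is a simply-connected finite complex and $k\ge1$;
\item all spaces obtained from the above by repeatedly applying $\Omega_0$ and passing to connected covers and retracts.
\end{enumerate}
In particular, every indecomposable retract of such a space is strongly indecomposable.
\end{theorem}

\begin{proof}
Call $X$ \emph{full} if $B_n(X)$ has finite index in $\End(\pi_n(X)/\mathrm{torsion})$ for all $n$, that is, if it spans $\End(\pi_n(X)\otimes\QQ)$. Full spaces are semiperfect by lemma \ref{lem:tests}(ii). Fullness passes to $\Omega_0X$ and to connected covers by functoriality, and to a retract $Y$ because $B_n(Y)=eB_n(X)e$. In case (i) it is automatic, since $B_n(X)$ is a $\plocal$-algebra. In case (ii) it is the finite index statement in the proofs of \cite[theorems 3.2 and 3.3]{FP}. It remains to show that $X=\Omega K_{(p)}$ is full.

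By a theorem of K. Iriye \cite{Iriye}, there is a rational equivalence from $\Omega K_{(p)}$ to a product of $p$-local spheres and loop spaces of spheres. The spherical factors are odd-dimensional, because Whitehead products vanish in $X$. Each factor therefore has its rational homotopy in the bottom degree, except that a factor $\Omega S^{2m}$ has one more class, which is detected by the James--Hopf map $\Omega S^{2m}\to\Omega S^{4m-1}$. Consequently, for every $n$ there are maps $\rho_\alpha\colon X\to F_\alpha$, with $F_\alpha$ equal to $S^n_{(p)}$ or $\Omega S^{n+1}_{(p)}$, such that the functionals
\[
\rho_{\alpha\ihom}\colon\pi_n(X)\to\pi_n(F_\alpha)=\plocal
\]
span the dual of $\pi_n(X)\otimes\QQ$. Every $x\in\pi_n(X)$ is the image of the generator under some map $F_\alpha\to X$, namely $x$ itself or the loop of its adjoint. Hence $B_n(X)$ contains all the endomorphisms $y\mapsto\rho_{\alpha\ihom}(y)\,x$, and these span $\End(\pi_n(X)\otimes\QQ)$.
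\end{proof}

Note that the finite H-spaces of \cite[theorem 3.2]{FP} already occur among the retracts of the spaces in (iii). Indeed, such an $X$ is a retract of $\Omega\Sigma X$, and $\Sigma X$ is the localization of a simply-connected finite complex.

\begin{remark}\label{rem:dual}
In view of theorem \ref{thm:dual}, the proofs of theorems \ref{thm:main}, \ref{thm:eigen} and \ref{thm:classes}(i) apply without change to $p$-local coH-spaces of finite type, with homology groups in place of homotopy groups and wedges in place of weak products.
\end{remark}

\section{H-spaces with non-unique decompositions}
\label{sect:examples}

We now construct spaces that are not semiperfect. After $p$-completion they become products of $3$-spheres and Eilenberg--MacLane spaces $K(\padic,3)$. The two kinds of factors are distinguished by K-theory, and we place them in an irrational position with respect to the $p$-local group $\pi_3$. Spaces of this sort belong to the study of spaces of the same $n$-type for all $n$, for which see McGibbon and M{\o}ller \cite{MM}. Our concern is with their rings of self-maps.

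A hat over a module or a homomorphism denotes extension of scalars to the $p$-adic integers $\padic$. By a \emph{datum} we mean a homomorphism $\varphi\colon L\to M$, from a finitely generated free $\plocal$-module to a finitely generated free $\padic$-module, whose extension $\hat\varphi\colon\hat L\to M$ is onto. We put $W=\ker\hat\varphi$. A \emph{morphism} from $\varphi$ to $\varphi'\colon L'\to M'$ is a homomorphism $u\colon L\to L'$ with $\hat u(W)\subseteq W'$. Equivalently, $\varphi'u=\bar u\varphi$ for a unique $\padic$-linear map $\bar u\colon M\to M'$.

Let $S(M)$ be a product of $p$-completed $3$-spheres with $\pi_3(S(M))$ identified with $M$. We define $X(\varphi)$ as the homotopy pullback of
\[
K(L,3)\xrightarrow{\ \varphi\ }K(M,3)\longleftarrow S(M).
\]
This diagram is obtained by looping a similar one, made of $K(L,4)$, $K(M,4)$ and a product of $p$-completed copies of $\mathbb{H}\mathrm{P}^\infty$. So $X(\varphi)$ is a loop space. It is $2$-connected, with $\pi_3(X(\varphi))=L$. The projection $\sigma\colon X(\varphi)\to S(M)$ induces $\varphi$ on $\pi_3$ and isomorphisms on all higher homotopy groups, which are finite $p$-groups. Thus $X(\varphi)$ is $p$-local of finite type. Clearly $X(\varphi\oplus\varphi')\simeq X(\varphi)\times X(\varphi')$.

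\begin{proposition}\label{prop:maps}
Let $\varphi$ and $\varphi'$ be data.
\begin{enumerate}[(i)]
\item For every $j\ge0$, the homomorphisms $L\to L'$ that are induced on $\pi_{3+j}$ by maps $\Sigma^jX(\varphi)\to\Sigma^jX(\varphi')$ are precisely the morphisms $\varphi\to\varphi'$.
\item The resulting surjection $A(X(\varphi))\to\End(\varphi)$ has its kernel in the radical. In particular, $X(\varphi)$ is indecomposable if $1\in\End(\varphi)$ is primitive, and it is strongly indecomposable if and only if $\End(\varphi)$ is local.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $X=X(\varphi)$. Choose a $\padic$-linear projection $\hat L\to W$, and let $v\colon X\to K(W,3)$ induce its restriction to $L$. The map
\[
c=(v,\sigma)\colon X\to K(W,3)\times S(M)
\]
induces $L\to\hat L\cong W\oplus M$ on $\pi_3$ and isomorphisms on the higher homotopy groups. It is therefore a $p$-completion, and in particular a mod $p$ homology equivalence \cite[theorem 11.1.2]{MP}.

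(i) Let $u$ be a morphism. Each element of $\pi_3(S(M'))$ extends over the completed sphere, and by multiplying such extensions we realize $\bar u$ by a map $S(M)\to S(M')$. Maps from $2$-connected spaces to $K(M',3)$ are determined by their effect on $\pi_3$. So we obtain a homotopy commutative map between the two pullback diagrams, and hence a map $X(\varphi)\to X(\varphi')$ that induces $u$. Its suspensions induce $u$ as well.

For the converse let $E$ be $p$-completed complex K-theory. For any space $Y$, a class $\xi\in\widetilde E^k(Y)$ defines a homomorphism
\[
\pi_k(Y)\to\widetilde E^k(S^k)=\padic,\qquad\alpha\mapsto\alpha^*\xi.
\]
Let $W_k(Y)\subseteq\pi_k(Y)\otimes\padic$ be the common kernel of the $\padic$-linear extensions of all these homomorphisms. Every map of spaces preserves $W_k$, and suspension identifies $W_{3+j}(\Sigma^jX)$ with $W_3(X)$. It is thus enough to show that $W_3(X)=W$.

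By Anderson and Hodgkin \cite{AH}, the reduced mod $p$ K-homology of $K(\ZZ,3)$ vanishes. As $K(W,3)$ is the $p$-completion of a finite product of copies of $K(\ZZ,3)$, the projection $K(W,3)\times S(M)\to S(M)$ is an isomorphism on mod $p$ K-homology. So is $c$, and therefore so is $\sigma$. It follows that $\sigma$ is an isomorphism on $E$-cohomology. Every functional on $\pi_3(X)$ of the above kind is then the composite of $\varphi$ with an additive map $M\to\padic$, and such a map is automatically $\padic$-linear. Hence $W\subseteq W_3(X)$. The generators of $\widetilde E^3$ of the spherical factors of $S(M)$ give all the coordinate functionals of $M$, so $W_3(X)\subseteq W$.

(ii) Suppose that $f\colon X\to X$ is the identity on $\pi_3$. Its completion is a self-map of $K(W,3)\times S(M)$, whose component $g\colon S(M)\to S(M)$ is also the identity on $\pi_3$. The mod $p$ cohomology of $S(M)$ is generated in degree $3$, so $g$ is a mod $p$ equivalence of simply-connected $p$-complete spaces, and hence a homotopy equivalence. For $k>3$ the isomorphism $\pi_k(\sigma)$ identifies $\pi_k(f)$ with $\pi_k(g)$. Thus $f$ is a homotopy equivalence. This shows that $1+x$ is a unit for every $x$ in the kernel, so the kernel lies in the radical. The remaining claims follow at once.
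\end{proof}

The first application answers the question in \cite[example 3.5]{FP}. The ring involved is the one that Adams and Kuhn \cite{AK} realized stably, by a different construction.

\begin{example}\label{ex:AK}
The polynomial $t^2-t+p$ is irreducible over $\QQ$, and by Hensel's lemma it has a root $\lambda\in\padic$. Let $\varphi$ be the inclusion of the ring $L=\plocal[\lambda]$ into $M=\padic$, and put $X=X(\varphi)$. An endomorphism of $\varphi$ is multiplication by some $z\in\padic$ with $zL\subseteq L$, so $\End(\varphi)=L$. This ring is a domain. It is not local, because $\lambda$ and $1-\lambda$ both have norm $p$ and so neither is a unit. Hence $X$ is an indecomposable $p$-local loop space of finite type that is not strongly indecomposable. Its rationalization is $K(\QQ^2,3)$, so the bound in theorem \ref{thm:classes}(i) cannot be relaxed even in one degree.

To obtain a coH-space, decompose $\Sigma X$ as a wedge of indecomposable spaces by theorem \ref{thm:dual}. By proposition \ref{prop:maps}(i), the self-maps of $\Sigma X$ induce the ring $L$ on $H_4(\Sigma X)$. As $L$ has only trivial idempotents, a single summand $Y$ carries all of $H_4$. Then $A(Y)$ maps onto $L$, so $Y$ is indecomposable but not strongly indecomposable.
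\end{example}

Much more can be realized. Let $\Lambda$ be a \emph{$\plocal$-order}, by which we mean any $\plocal$-algebra that is free of finite rank as a module. A \emph{$\Lambda$-lattice} is a right $\Lambda$-module that is free of finite rank over $\plocal$. We encode lattices by data using algebraically independent $p$-adic integers, a device that goes back to A.\,L.\,S. Corner's work on endomorphism rings of abelian groups \cite{Corner}.

\begin{theorem}\label{thm:realize}
Let $\Lambda$ be a $\plocal$-order. To every $\Lambda$-lattice $P$ one can assign a $2$-connected $p$-local loop space $X(P)$ of finite type, with $\pi_3(X(P))=P\oplus P$, so that:
\begin{enumerate}[(i)]
\item for $j\ge0$ the maps $\Sigma^jX(P)\to\Sigma^jX(Q)$ induce on $\pi_{3+j}$ exactly the homomorphisms $a\oplus a$ with $a\in\Hom_\Lambda(P,Q)$;
\item $X(P\oplus Q)\simeq X(P)\times X(Q)$, and $X(P)\simeq X(Q)$ if and only if $P\cong Q$;
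\item $X(P)$ is indecomposable, or strongly indecomposable, if and only if $P$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a basis $b_1,\ldots,b_m$ of $\Lambda$ and elements $\tau_1,\ldots,\tau_m\in\padic$ that are algebraically independent over $\QQ$. Put $w=\sum_i\tau_ib_i\in\hat\Lambda$, and let $X(P)=X(\varphi_P)$ for the datum
\[
\varphi_P\colon P\oplus P\to\hat P,\qquad\varphi_P(x,y)=y-xw.
\]
The kernel of $\hat\varphi_P$ consists of the pairs $(x,xw)$ with $x\in\hat P$. Hence a $\plocal$-linear map $u(x,y)=(a(x)+b(y),\,c(x)+d(y))$ is a morphism $\varphi_P\to\varphi_Q$ if and only if
\begin{equation}\label{eq:generic}
c(x)+d(xw)=a(x)w+b(xw)w\qquad\text{for all }x\in P.
\end{equation}
In coordinates these are polynomial relations among the $\tau_i$ with rational coefficients. If they hold, they hold identically, so \eqref{eq:generic} remains true when $w$ is replaced by any element of $\Lambda\otimes\QQ$. Substituting all rational scalars gives $b=c=0$ and $a=d$. Substituting the elements of $\Lambda$ then shows that $a$ is $\Lambda$-linear. Conversely, $a\oplus a$ satisfies \eqref{eq:generic} whenever $a$ is $\Lambda$-linear. Now (i) follows from proposition \ref{prop:maps}(i).

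The assignment $P\mapsto\varphi_P$ preserves direct sums and isomorphisms, and by (i) a homotopy equivalence $X(P)\to X(Q)$ induces an isomorphism $P\to Q$. This proves (ii). Since $\End(\varphi_P)=\End_\Lambda(P)$, part (iii) follows from (ii) and proposition \ref{prop:maps}(ii).
\end{proof}

It has long been known that the Krull--Schmidt theorem can fail for lattices when the ground ring is local but not complete \cite{Reiner}. Every such failure over $\plocal$ now occurs among H-spaces. The proof of our last theorem contains an explicit instance, obtained by the standard method of gluing rings along maximal ideals.

\begin{theorem}\label{thm:nonunique}
For every prime $p$ and every $n\ge2$ there are indecomposable $p$-local loop spaces $X_0,X_1,Y_0,\ldots,Y_n$ of finite type such that
\[
X_0\times X_1\simeq Y_0\times Y_1\times\cdots\times Y_n.
\]
The suspension of this product has two inequivalent decompositions as a wedge of indecomposable coH-spaces.
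\end{theorem}

\begin{proof}
The polynomials $h_i=t^2-t+ip$, for $1\le i\le n$, are distinct, and they are irreducible over $\QQ$ because their discriminants are negative. Put
\[
\Lambda=\plocal[t]/(h_1\cdots h_n),\qquad O_i=\plocal[t]/(h_i),\qquad O=O_1\times\cdots\times O_n.
\]
Then $\Lambda\subseteq O$ and $\Lambda\otimes\QQ=O\otimes\QQ$. For $\varepsilon\in\{0,1\}$, evaluation at $t=\varepsilon$ defines homomorphisms $O_i\to\FF_p$. Let $G_\varepsilon\subseteq O$ consist of the elements whose $n$ coordinates have the same value in $\FF_p$ at $\varepsilon$, and let $G=G_0\cap G_1$.

Each of $G_0$, $G_1$ and $G$ is a ring between $\Lambda$ and $O$. Its $\Lambda$-linear endomorphisms extend to $\Lambda\otimes\QQ$, so they are the multiplications by its own elements. The idempotents of $O$ have all coordinates in $\{0,1\}$, and only $0$ and $1$ belong to $G_\varepsilon$. So the three lattices are indecomposable. The same is true of the $O_i$, which are domains.

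We have $tO\subseteq G_0$ and $(1-t)O\subseteq G_1$. Hence the addition map $G_0\oplus G_1\to O$ has the $\Lambda$-linear section $z\mapsto(tz,(1-t)z)$. Its kernel is isomorphic to $G$, and therefore
\[
G_0\oplus G_1\cong G\oplus O_1\oplus\cdots\oplus O_n.
\]
The first claim follows from theorem \ref{thm:realize}, with $X_\varepsilon=X(G_\varepsilon)$, $Y_0=X(G)$ and $Y_i=X(O_i)$.

The suspension of a finite product of $2$-connected spaces is the wedge of the suspended factors and of suspended smash products, and the latter have trivial $H_4$. Split the suspensions of both products in this way, and refine the splittings into indecomposable summands by theorem \ref{thm:dual}. If $P$ is an indecomposable lattice, then by theorem \ref{thm:realize}(i) exactly one summand of $\Sigma X(P)$ has non-trivial $H_4$. So the number of summands with non-trivial $H_4$ is $2$ in one decomposition and $n+1$ in the other.
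\end{proof}

\begin{remark}\label{rem:gap}
Theorem \ref{thm:nonunique} contradicts the uniqueness in both parts of \cite[theorem 1.1]{HW}. The proof given there rests on \cite[lemma 2.4]{HW}. That argument asserts that, for an indecomposable $X$, a fixed $n$ and all large $m$, only one indecomposable factor of $X^{(m)}$ has non-trivial homotopy below degree $n$. However, the indecomposable space of example \ref{ex:AK} satisfies
\[
X^{(m)}\simeq(S^3_{(p)})^{(m)}\times K(\plocal,3)\qquad\text{for all }m\ge3.
\]

To see this, let $p^N$ be the product of the orders of the groups $\pi_k(X)$ with $4\le k\le m$. Choose an integer $l$ with $\lambda-l\in p^N\padic$. Then $1$ and $\lambda-l$ form a basis of $L$. The class $1$ gives a map $S^3_{(p)}\to X$ that is bijective on homotopy above degree $3$. The degree $p$ self-map of $K(\plocal,3)$ annihilates reduced mod $p$ cohomology, so its $j$-th iterate annihilates reduced cohomology with coefficients in any abelian group of order $p^j$. By killing the successive obstructions in this way, we lift the map $K(\plocal,3)\to K(\padic,3)$ of degree $\lambda-l$ to $S(\padic)^{(m)}$. Since $X^{(m)}$ is the pullback of $S(\padic)^{(m)}$ along $\varphi$, the class $\lambda-l$ is realized by a map $K(\plocal,3)\to X^{(m)}$. Multiplying the two maps in $X^{(m)}$ gives the equivalence.

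Where \cite[theorem 1.1]{HW} has been quoted, as in \cite{Stanton}, theorems \ref{thm:cancel} and \ref{thm:dual} can be used instead to justify cancellation. Uniqueness itself remains valid for all semiperfect spaces. By theorem \ref{thm:classes} these include the finite type weak products of H-spaces that are $p$-local spheres, loop spaces of spheres, or rationally trivial.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} J.\,F. Adams and N.\,J. Kuhn, \emph{Atomic spaces and spectra}, Proc. Edinburgh Math. Soc. (2) \textbf{32} (1989), 473--481.

\bibitem{AH} D.\,W. Anderson and L. Hodgkin, \emph{The K-theory of Eilenberg--MacLane complexes}, Topology \textbf{7} (1968), 317--329.

\bibitem{Corner} A.\,L.\,S. Corner, \emph{Every countable reduced torsion-free ring is an endomorphism ring}, Proc. London Math. Soc. (3) \textbf{13} (1963), 687--710.

\bibitem{Evans} E.\,G. Evans, Jr., \emph{Krull--Schmidt and cancellation over local rings}, Pacific J. Math. \textbf{46} (1973), 115--121.

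\bibitem{Facchini} A. Facchini, \emph{Module theory: endomorphism rings and direct sum decompositions in some classes of modules}, Progress in Mathematics 167, Birkh\"auser, 1998.

\bibitem{FP} D. Franeti\v{c} and P. Pave\v{s}i\'{c}, \emph{Loop near-rings and unique decompositions of H-spaces}, arXiv:1511.06168.

\bibitem{Gray} B. Gray, \emph{On decompositions in homotopy theory}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3305--3328.

\bibitem{HW} R. Huang and J. Wu, \emph{Cancellation and homotopy rigidity of classical functors}, J. London Math. Soc. (2) \textbf{99} (2019), 225--248; arXiv:1706.02917.

\bibitem{Iriye} K. Iriye, \emph{Rational equivalence and phantom map out of a loop space}, J. Math. Kyoto Univ. \textbf{40} (2000), 777--790.

\bibitem{Lam} T.\,Y. Lam, \emph{A first course in noncommutative rings}, 2nd ed., Graduate Texts in Mathematics 131, Springer, 2001.

\bibitem{MP} J.\,P. May and K. Ponto, \emph{More concise algebraic topology}, University of Chicago Press, 2012.

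\bibitem{MM} C.\,A. McGibbon and J.\,M. M{\o}ller, \emph{On spaces with the same $n$-type for all $n$}, Topology \textbf{31} (1992), 177--201.

\bibitem{Nicholson} W.\,K. Nicholson, \emph{Lifting idempotents and exchange rings}, Trans. Amer. Math. Soc. \textbf{229} (1977), 269--278.

\bibitem{Reiner} I. Reiner, \emph{Failure of the Krull--Schmidt theorem for integral representations}, Michigan Math. J. \textbf{9} (1962), 225--231.

\bibitem{Stanton} L. Stanton, \emph{Loop space decompositions of moment-angle complexes associated to two dimensional simplicial complexes}, arXiv:2407.10781.

\bibitem{Wilkerson} C. Wilkerson, \emph{Genus and cancellation}, Topology \textbf{14} (1975), 29--36.

\end{thebibliography}

\end{document}
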